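\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}

\begin{document}

\title[Neutral almost K\"ahler Einstein four-manifolds]
{Four-dimensional almost K\"ahler Einstein manifolds of neutral signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-existence of compact strictly almost K\"ahler Einstein four-manifolds of signature $(2,2)$ with constant $*$-scalar curvature is shown. In particular, the indefinite Goldberg conjecture holds for isotropic K\"ahler four-manifolds. The same conclusion is obtained when either of the two non-scalar components of the self-dual Weyl tensor vanishes.
\end{abstract}

\maketitle

\section*{Introduction}

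An almost Hermitian manifold $(M,g,J)$ is called \emph{almost K\"ahler} if its fundamental form $\omega$ is closed, and \emph{strictly almost K\"ahler} if in addition $\nabla J\neq0$. Goldberg \cite{Go} conjectured that a compact Riemannian Einstein manifold is never strictly almost K\"ahler, and Sekigawa \cite{Se} proved this for non-negative scalar curvature. In dimension four the conjecture is known under several other curvature conditions. We refer to Oguro and Sekigawa \cite{OS} for $*$-Einstein metrics, to Armstrong \cite{Ar1,Ar2} for constant $*$-scalar curvature and for weakly $*$-Einstein metrics, and to Apostolov and Dr\u{a}ghici \cite{AD} for conditions on the Weyl tensor.

Indefinite metrics behave differently, since $\|\nabla J\|^2$ may vanish although $\nabla J$ does not. Structures with $\|\nabla J\|^2=0$ are called \emph{isotropic K\"ahler} \cite{GM}. Matsushita, Haze and Law \cite{MHL} disproved the indefinite Goldberg conjecture on the eight-dimensional torus by means of a Walker metric, that is, a metric with a parallel null distribution. In dimension four, where an indefinite almost Hermitian metric has signature $(2,2)$, large families of isotropic K\"ahler, strictly almost K\"ahler Einstein Walker metrics were found in \cite{DDG}. They are $*$-Einstein, so the local theorem of \cite{OS} fails in this signature. Whether there are compact four-dimensional examples has remained open (see \cite[\S5.4]{DGM}). Our purpose is to answer this question for isotropic K\"ahler structures and, more generally, under the neutral counterparts of the Riemannian hypotheses above.

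We orient $M$ by $\omega\wedge\omega$, so that $\omega$ is a section of the bundle $\Lambda^+$ of self-dual two-forms. Let $\tau$ be the scalar curvature and $\tau^*$ the $*$-scalar curvature. On an almost K\"ahler manifold $\tau-\tau^*$ is a non-zero numerical multiple of $\|\nabla J\|^2$. With respect to $\Lambda^+=\mathbb{R}\omega\oplus\omega^\perp$, the self-dual Weyl tensor $W^+$ consists of a scalar determined by $\tau$ and $\tau^*$, an off-diagonal block $W_2^+$, and a trace-free endomorphism $W_3^+$ of $\omega^\perp$. An Einstein metric is weakly $*$-Einstein exactly when $W_2^+=0$. Manifolds are smooth, connected and without boundary, and geodesic completeness is never assumed.

We prove the following.

\begin{theorem}\label{th:main}
A compact almost K\"ahler Einstein four-manifold of signature $(2,2)$ is K\"ahler if any one of the following conditions holds:
\begin{enumerate}
\item[(i)] $\tau^*$ is constant (for instance, the structure is isotropic K\"ahler);
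\item[(ii)] $W_2^+=0$;
\item[(iii)] $W_3^+=0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:main} does not settle the neutral four-dimensional conjecture without additional hypotheses, which remains open. In this signature the integrand of Sekigawa's formula has no sign and the Laplacian is not elliptic. Where $\|\nabla J\|^2\neq0$ we use instead the Hessians of two curvature invariants on definite planes singled out by $\nabla J$. In the isotropic case we show that the metric is necessarily Walker, and we obtain a global obstruction from its null foliation.

\section{Proof of Theorem \ref{th:main}}

We first fix the structure equations. Let $(M,g,J)$ be almost K\"ahler Einstein of signature $(2,2)$, and take local $(1,0)$-forms $\alpha,\beta$ with $g=|\alpha|^2-|\beta|^2$. Put
\[
\varpi=\alpha\wedge\ba-\beta\wedge\bb=-2i\omega,\qquad \Omega=\alpha\wedge\beta .
\]
After complexification, $\Lambda^+$ is spanned by $\varpi,\Omega,\bar\Omega$, and $\Lambda^-$ by $\alpha\wedge\ba+\beta\wedge\bb$, $\alpha\wedge\bb$, $\beta\wedge\ba$. The Levi-Civita connection is given by real one-forms $a,c$ and complex one-forms $\theta,\psi$ with
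\begin{equation}\label{eq:structure}
\begin{aligned}
d\alpha&=-i(a+c)\wedge\alpha-\psi\wedge\beta+\theta\wedge\bb,\\
d\beta&=-i(a-c)\wedge\beta-\bar\psi\wedge\alpha+\theta\wedge\ba .
\end{aligned}
\end{equation}
The pairs $(a,\theta)$ and $(c,\psi)$ correspond to the two simple ideals of $\mathfrak{so}(2,2)$ and describe the connections of $\Lambda^+$ and $\Lambda^-$. Since $\nabla\varpi=2\bar\theta\otimes\Omega-2\theta\otimes\bar\Omega$, the condition $d\omega=0$ says that
\[
\theta=\theta_1\ba+\theta_2\bb
\]
has type $(0,1)$, and the structure is K\"ahler if and only if $\theta=0$.

A change of coframe by $e^{it}L$, with $L\in SU(1,1)$, replaces $a$ by $a-dt$. A form which is multiplied by $e^{ikt}$ is said to have weight $k$, and on such forms we set $D=d+ika\wedge{}$. The forms $\theta$ and $\Omega$ have weight $2$, and $D\Omega=\theta\wedge\varpi$. The curvature forms are
\[
F=i\,da+\theta\wedge\bar\theta,\quad \Theta=D\theta,\qquad
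G=i\,dc+\psi\wedge\bar\psi,\quad \Psi=d\psi+2ic\wedge\psi .
\]
The Einstein condition means that $F,\Theta$ are self-dual and $G,\Psi$ are anti-self-dual. The first Bianchi identity gives $(F+G)\wedge\alpha+\Psi\wedge\beta=\Theta\wedge\bb$. Its $(1,2)$-part shows that we may write
\begin{equation}\label{eq:curvature}
\Theta=P\Omega+A\varpi+B\bar\Omega,\qquad F=(s-P)\varpi-\bar A\Omega+A\bar\Omega ,
\end{equation}
where $A$ and $B$ have weights $2$ and $4$, and where $P=|\theta_1|^2-|\theta_2|^2$ by \eqref{eq:structure}. Its $\alpha\wedge\beta\wedge\bb$-component reads
\begin{equation}\label{eq:trace}
G_0=s+\Psi_0 ,
\end{equation}
where $G_0$ is the common coefficient of $\alpha\wedge\ba$ and $\beta\wedge\bb$ in $G$, and $\Psi_0$ is the coefficient of $\alpha\wedge\bb$ in $\Psi$.

Up to a numerical factor, the $\Lambda^+$-block of the curvature tensor is $F\otimes\varpi+\Theta\otimes\bar\Omega+\bar\Theta\otimes\Omega$. One has $\tau=16s$ and $\tau^*=16(s-P)$. Thus $s$ is a real constant, and conditions (i), (ii), (iii) of Theorem~\ref{th:main} mean, respectively, that $P$ is constant, that $A=0$, and that $B=0$. We shall also use the identities
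\begin{equation}\label{eq:bianchi}
dF=\Theta\wedge\bar\theta-\theta\wedge\bar\Theta,\qquad D\Theta=2F\wedge\theta,\qquad D(DA)=2A\,i\,da .
\end{equation}

The first lemma reduces the theorem to the isotropic case.

\begin{lemma}\label{le:reduction}
If $M$ is compact and one of the conditions {\rm(i)--(iii)} holds, then $P=0$.
\end{lemma}

\begin{proof}
Suppose not. Replacing $g$ by $-g$ changes the sign of $P$. Hence, after multiplying $g$ by a non-zero constant, we may assume that $P$ has maximum value $1$, attained at a point $o$.

On the set $\{P>0\}$ we choose the coframe so that $\theta=\lambda\ba$, where $\lambda=\sqrt P$. The remaining freedom is $(\alpha,\beta)\mapsto(e^{-2it}\alpha,e^{4it}\beta)$. Accordingly $\alpha,\beta,\psi$ have weights $-2,4,-6$, and $\gamma=3a+c$ is independent of the choice. In this proof subscripts denote components of $D$ in the coframe $\alpha,\beta,\ba,\bb$. At a maximum of a real function $\phi$, the numbers $\phi_{\ba\alpha}$ and $\phi_{\bb\beta}$ are real and non-positive, being values of the Hessian on pairs of conjugate vectors.

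Put $\nu=d\lambda/\lambda+i\gamma$. Equations \eqref{eq:structure} become
\begin{equation}\label{eq:D}
D\alpha=-i\gamma\wedge\alpha-\psi\wedge\beta+\lambda\bar\Omega,\qquad
D\beta=i\gamma\wedge\beta-\bar\psi\wedge\alpha ,
\end{equation}
and $\Theta=\lambda(\nu\wedge\ba-\bar\psi\wedge\bb)+P\Omega$. Comparing with \eqref{eq:curvature} and using $\nu+\bar\nu=dP/P$, we find functions $H,C$ such that
\begin{equation}\label{eq:nu}
\begin{gathered}
\nu=\lambda^{-1}(A\alpha-\bar A\ba)+P^{-1}(P_{\ba}\ba+P_{\bb}\bb),\\
\bar\psi=\lambda^{-1}A\beta+H\ba+C\bb,\qquad B=-\lambda(H+P_{\bb}/P).
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{eq:da}
i\,da=s\varpi+P\beta\wedge\bb-\bar A\Omega+A\bar\Omega .
\end{equation}
The $(1,2)$-part of the exterior derivative of \eqref{eq:da} determines $A_\alpha$ and $A_\beta$:
\begin{equation}\label{eq:DA}
DA=-PH\alpha+(P_{\ba}+2\lambda\bar A)\beta+X\ba+Y\bb ,
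\end{equation}
where $X=A_{\ba}$ and $Y=A_{\bb}$.

Set $N=|A|^2$. At $o$ we have $\lambda=1$ and $d\lambda=0$, so \eqref{eq:D} gives
\begin{equation}\label{eq:Do}
D\alpha=-\bar A\varpi-\bar H\Omega+\bar\Omega,\qquad
D\beta=2A\Omega+\bar A\beta\wedge\ba+H\alpha\wedge\ba+C\alpha\wedge\bb .
\end{equation}
The $\Omega$-component of $D(DA)=2A\,i\,da$ at $o$ is therefore
\begin{equation}\label{eq:Hbeta}
H_\beta=-|H|^2-6N-X-2\bar X-P_{\ba\alpha}.
\end{equation}
Since $\Psi=D\psi+2i\gamma\wedge\psi$, it follows that at $o$
\[
\Psi_0=\bar X+N+|C|^2-\overline{H_\beta}=4\re X+7N+|H|^2+|C|^2+P_{\ba\alpha}.
\]
The $\alpha\wedge\ba$ and $\beta\wedge\bb$ components of $d\nu=3i\,da+G-\psi\wedge\bar\psi$ at $o$ are
\begin{equation}\label{eq:dnu}
\begin{aligned}
P_{\ba\alpha}-2\re X-2N&=3s+G_0-|H|^2,\\
P_{\bb\beta}+2N&=3-3s+G_0+N-|C|^2 .
\end{aligned}
\end{equation}
Eliminating $G_0$ by \eqref{eq:trace}, we obtain at $o$
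\begin{gather}
6\re X+9N+|C|^2+4s=0,\label{eq:E1}\\
P_{\bb\beta}-P_{\ba\alpha}=3-2s+4\re X+6N+|H|^2 .\label{eq:E2}
\end{gather}
We now treat the three conditions separately.

Assume first that $A=0$. Then $H$ and $X$ vanish near $o$ by \eqref{eq:DA}, and \eqref{eq:Hbeta} gives $P_{\ba\alpha}(o)=0$. By \eqref{eq:E1} we have $s\le0$. Then \eqref{eq:E2} gives $P_{\bb\beta}(o)=3-2s>0$, which is impossible at a maximum.

Assume next that $B=0$. Then $-PH=P_{\bb}$ by \eqref{eq:nu}, and the $(1,2)$-part of $D\Theta=2F\wedge\theta$ gives
\[
X\ba+Y\bb=(2s-3P)\theta .
\]
Substitute these expressions in \eqref{eq:DA}. By \eqref{eq:D}, the $\bar\Omega$-component of $D(DA)=2A\,i\,da$ becomes $4\lambda P_{\bb}=2A^2$, which holds near $o$. Hence $A(o)=0$, and $H=-A^2/(2\lambda^3)$ vanishes at $o$ together with its first derivatives. At $o$ we have $X=2s-3$, and \eqref{eq:Hbeta} gives $3X=-P_{\ba\alpha}\ge0$. Thus $X\ge0$ and $s\ge\frac32$, contradicting \eqref{eq:E1}.

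Finally, assume that $P$ is constant. Then \eqref{eq:Do}--\eqref{eq:E2} hold at every point, and $\nu$ is a global one-form. The left-hand sides of \eqref{eq:dnu} are components of $d\nu$, so $\int_M d\nu\wedge\varpi=0$ gives $\int_M(\re X+2N)=0$. Integrating \eqref{eq:E1}, we get
\begin{equation}\label{eq:maxN}
3\max N\ge 4s .
\end{equation}
By the first case we may suppose that $\max N>0$. The $\beta\wedge\bb$-component of $D(DA)=2A\,i\,da$ is $Y_\beta=(6-2s+X)A+H\bar A$. Together with \eqref{eq:DA}, this gives
\[
N_\alpha=A\bar X-H\bar A,\qquad N_{\bb}=Y\bar A+2A^2,
\]
\[
N_{\bb\beta}=(14-2s+X)N+H\bar A^2+|Y|^2 .
\]
At a maximum of $N$ we therefore have $|H|=|X|$, $H\bar A^2=N\bar X$ and $|Y|^2=4N$, so that
\[
N_{\bb\beta}=(18-2s+2\re X)N .
\]
At the same point \eqref{eq:E2} reads $|X+2|^2=2s+1-6N$. By \eqref{eq:maxN} this forces $s\le\frac16$. Hence $|X+2|^2\le\frac43$ and $\re X>-4$. It follows that $N_{\bb\beta}>0$, a contradiction.
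\end{proof}

The next lemma is local. It shows that the properties established in \cite{DDG} for a class of structures on Walker manifolds, including the Walker condition itself, follow from isotropy alone.

\begin{lemma}\label{le:local}
Suppose that $P=0$ and that $U=\{\theta\neq0\}$ is non-empty. Then $g$ is Ricci-flat, $W^+=0$, and $\mathcal D=\ker\theta$ is a $J$-invariant parallel field of null planes on $U$.
\end{lemma}

\begin{proof}
Define $(1,0)$-forms $x,y$ by $\alpha=x+iy$, $\beta=x-iy$. Then $\omega=x\wedge\bar y+\bar x\wedge y$ and
\begin{equation}\label{eq:null}
\begin{aligned}
dx&=-(ia+b)\wedge x-p\wedge y+\theta\wedge\bar x,\\
dy&=-(ia-b)\wedge y-q\wedge x+\theta\wedge\bar y,
\end{aligned}
\end{equation}
with real forms $b=\re\psi$, $p=\im\psi-c$ and $q=\im\psi+c$. The curvature forms $\Pi=dp+2b\wedge p$ and $dq-2b\wedge q$ are anti-self-dual. The pair $(x,y)$ may be changed by $e^{it}L$ with $L\in SL(2,\mathbb R)$. Since $\theta$ is non-zero and null on $U$, we may arrange locally on $U$ that $\theta=\bar x$.

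Put $u=-2iA$ and $v=2iB$, so that
\[
\Theta=u\omega+v\,\bar x\wedge\bar y,\qquad F=-2is\omega+\bar u\,x\wedge y-u\,\bar x\wedge\bar y .
\]
By \eqref{eq:null} we also have $\Theta=\mu\wedge\bar x-p\wedge\bar y$, where $\mu=3ia-b$. As $p$ is real, comparison gives
\begin{equation}\label{eq:mu}
p=-ux-\bar u\bar x,\qquad \mu=3n\bar x-uy+(\bar u-v)\bar y
\end{equation}
for some function $n$. From now on a subscript $x$ or $y$ on a one-form denotes the corresponding component. Thus
\[
ia_y=\tfrac16(\bar v-2u),\qquad b_y=\tfrac12\bar v .
\]
Write $Du=du+2iau$, $Dv=dv+4iav$ and $E=2\bar u+v$. The $(1,2)$-parts of the first two identities in \eqref{eq:bianchi} give
\begin{equation}\label{eq:Du}
Du=-Ex+R\bar x+S\bar y,\qquad (Dv)^{1,0}=(R+4is)x+Sy
\end{equation}
for some functions $R,S$. The $x\wedge y$-component of the third identity is
\[
(dE)_y+(ia_y-b_y-u)E+S=2|u|^2 .
\]
Here $(dE)_y=2\bar S+S+4ia_y(\bar u-v)$ by \eqref{eq:Du}, and so
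\begin{equation}\label{eq:ReS}
4\re S=6|u|^2+|v|^2 .
\end{equation}
Next, $d(ux)+2b\wedge ux=(Du-u\mu)\wedge x-up\wedge y$. Therefore, up to a multiple of $x\wedge\bar x$,
\[
\Pi=T\,x\wedge\bar y+\bar T\,\bar x\wedge y,\qquad\text{where}\quad T=S+uv-2|u|^2 .
\]
Since $\Pi\wedge\omega=0$, the function $T$ is purely imaginary.

We show that $T=0$; this step is a form of the Goldberg--Sachs argument (cf.\ \cite{GHN}). By \eqref{eq:null} and \eqref{eq:mu}, the null plane field $\mathcal D=\{x=0\}$ is integrable. Let $\equiv$ denote equality along its leaves, and put $\vartheta=uy$. Then
\[
d\vartheta\equiv(Du-u\mu)\wedge y,\qquad d(v\bar y)\equiv(Dv-v\mu)\wedge\bar y,\qquad 2b\equiv\bar vy+v\bar y,
\]
so that
\begin{equation}\label{eq:leaf}
d\vartheta\equiv(|u|^2+T)\,\bar y\wedge y,\qquad db\equiv T\,y\wedge\bar y .
\end{equation}
Modulo $x\wedge\bar x$, one has $d(x\wedge\bar x)=0$ and $d(x\wedge\bar y-\bar x\wedge y)=-2p\wedge y\wedge\bar y$. Hence the $x\wedge y\wedge\bar y$-component of the identity $d\Pi+2b\wedge\Pi=2db\wedge p$ is $(dT)_y=(4u-2b_y)T$. Where $T\neq0$ this means
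\[
d\log|T|\equiv4(\vartheta+\bar\vartheta)-2b .
\]
Differentiating and using \eqref{eq:leaf} gives $10T\,\bar y\wedge y\equiv0$. Thus $T=0$.

Now $S=2|u|^2-uv$, and \eqref{eq:ReS} becomes $|E|^2=6|u|^2$. Suppose that $u\neq0$ on some open set, and put $\zeta=2+v/\bar u$ there. Then $|\zeta|^2=6$, and \eqref{eq:Du} gives
\[
(d\zeta)_y=\frac{S-(\zeta-2)\bar S}{\bar u}-6ia_y(\zeta-2)=u(4-\zeta).
\]
As $d\zeta/\zeta$ is purely imaginary, we have $d\zeta/\zeta\equiv\chi-\bar\chi$ with $\chi=(4/\zeta-1)\vartheta$. By \eqref{eq:leaf}, $d\vartheta\equiv\bar\vartheta\wedge\vartheta$, and therefore
\[
d\chi\equiv\Big(\frac4\zeta\Big(\frac4{\bar\zeta}-1\Big)+\frac4\zeta-1\Big)\bar\vartheta\wedge\vartheta=\frac53\,\bar\vartheta\wedge\vartheta .
\]
So $d(\chi-\bar\chi)\equiv\frac{10}3\bar\vartheta\wedge\vartheta$ is non-zero, although $d\zeta/\zeta$ is closed. This contradiction shows that $u=0$ on $U$.

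Equations \eqref{eq:Du} now give successively $v=R=S=0$ and $s=0$. Also $p=0$ by \eqref{eq:mu}, so the span of $x,\bar x$ is parallel, and hence so is $\mathcal D$. Finally, $\Theta$ vanishes on $U$ and on the interior of its complement, and thus on $M$. By \eqref{eq:curvature}, $F=0$ as well, so $W^+=0$.
\end{proof}

We record the equations that remain in the situation of Lemma~\ref{le:local}. With the normalization $\theta=\bar x$, equations \eqref{eq:null} and \eqref{eq:mu} give
\begin{equation}\label{eq:walker}
dx=n\,\bar x\wedge x,\qquad ia=\tfrac12(n\bar x-\bar nx),\qquad b=-\tfrac32(n\bar x+\bar nx).
\end{equation}
Thus $x$ and $n$ are basic for the foliation $\mathcal D$. The equation $F=0$ reads $i\,da=x\wedge\bar x$, that is,
\begin{equation}\label{eq:n}
\re\,(dn)_x+|n|^2=1 .
\end{equation}
Since $dx=2ia\wedge x$, it also says that the transverse metric $|x|^2$ has curvature $-4$.

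Let $(x',y')$ be any admissible coframe with $x'$ annihilating $\mathcal D$, and write $\bar\theta'=\varphi x'$. A normalized coframe has $x=re^{it}x'$ with $r$ real, and the condition $\bar\theta=x$ means $\varphi=re^{3it}$. Consequently
\begin{equation}\label{eq:cubic}
x^3=|\varphi|^2\varphi\,(x')^3 .
\end{equation}
In particular $x$ is unique up to a cube root of unity, and $x^3$ is a holonomy-invariant cubic form on $U$.

Compactness enters first through the zeros of $\nabla J$.

\begin{lemma}\label{le:zeros}
In the situation of Lemma~\ref{le:local}, if $M$ is compact then $U=M$.
\end{lemma}

\begin{proof}
The bundle $\Lambda^+$ is flat and has Lorentzian fibres. In a parallel trivialization over the universal cover $\tilde M$, the form $\omega$ defines a non-constant map $w$ into one sheet of a hyperboloid, which we identify with the Poincar\'e disc $\mathbb H^2$. The formula for $\nabla\varpi$ identifies $dw$ with a nowhere zero multiple of $\bar\theta$. So $w$ is $J$-holomorphic, it pulls back a suitably scaled hyperbolic metric to $|\theta|^2$, and $dw$ vanishes exactly over $Z=M\setminus U$.

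The function $h=\re w$ satisfies $d(dh\circ J)=0$. Taking the trace with respect to an auxiliary positive definite Hermitian metric gives a linear second-order elliptic equation for $h$, with smooth coefficients and no zeroth-order term. The critical set of a non-constant solution of such an equation on a domain of $\mathbb R^m$ has locally finite $(m-2)$-dimensional Hausdorff measure \cite{HHHN}. Hence $Z$ has locally finite two-dimensional measure.

It follows that $\mathcal D$ extends to $M$. Indeed, in a convex normal neighbourhood choose a point of $U$ and transport its plane along the radial geodesics. The radial geodesics which meet $Z$ fill a set of measure zero. The resulting smooth plane field therefore agrees with $\mathcal D$ on a dense set, and so wherever both are defined. By continuity the extension is parallel and $J$-invariant, and $w$ is constant along its leaves. The complex structure induced on $TM/\mathcal D$ is holonomy invariant over $U$, where $w$ is a transverse holomorphic coordinate, and hence everywhere.

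Thus $w$ is a non-constant holomorphic function on each local transversal, and $Z$ is a finite union of compact leaves. Suppose that $Z\neq\emptyset$. Transversally to one of these leaves we may write $w=z^k$ with $k\ge2$, after composing with an isometry of $\mathbb H^2$. The holonomy of the leaf is holomorphic and preserves $|\theta|^2$, so it consists of rotations of $z$. Taking $x'=dz$ in \eqref{eq:cubic}, we see that $x^3$ extends continuously by zero and that $x^3/dz^3$ has winding number $k-1$ about $z=0$. A cubic form invariant under all rotations has winding number $-3$. Hence the holonomy group is not dense in the circle, and so it is finite.

By local Reeb stability, each leaf in $Z$ has a saturated neighbourhood consisting of compact leaves. Adding to $|\theta|^2$ a radial bump function times $|dz|^2$ in these neighbourhoods makes $\mathcal D$ a Riemannian foliation. On a compact connected manifold, the leaf closures of a Riemannian foliation are the orbits of a locally constant sheaf of transverse Killing fields \cite[Ch.~5]{Mo}. Here this sheaf vanishes on an open set, and hence everywhere. So all leaves are compact, and the leaf space is a closed oriented two-dimensional orbifold $\Sigma$ \cite[Ch.~3]{Mo}.

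Let $k_j$ and $m_j$ be the branching orders and the orders of the holonomy groups of the leaves in $Z$, and put $\delta=\sum_j(k_j-1)/m_j>0$. Counting the zeros of $x^3$ gives $\delta=-3\chi^{\rm orb}(\Sigma)$. On the other hand, the Gauss--Bonnet formula for the cone metric $|x|^2$ gives
\[
-4\operatorname{Area}(\Sigma)=2\pi\big(\chi^{\rm orb}(\Sigma)+\delta\big)=\tfrac{4\pi}3\,\delta>0,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that the structure is not K\"ahler. By Lemmas \ref{le:reduction}, \ref{le:local} and \ref{le:zeros}, equations \eqref{eq:walker} and \eqref{eq:n} hold near every point. After passing to a covering of degree at most three, $x$ is globally defined. The form $y$ is then determined up to adding a real multiple of $x$, so it can be chosen globally by a partition of unity. Let $V=x\wedge\bar x\wedge y\wedge\bar y$, which is a real volume form.

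From \eqref{eq:null} and \eqref{eq:walker} we compute
\[
d(n\,\bar x\wedge y\wedge\bar y)=\big((dn)_x-2|n|^2+nq_y\big)V .
\]
Since $dq-2b\wedge q$ is anti-self-dual and $\omega$ is closed, we also have
\[
d(q\wedge\omega)=2b\wedge q\wedge\omega=-6\re(nq_y)\,V .
\]
Stokes' theorem and \eqref{eq:n} now give
\begin{equation}\label{eq:integral}
\int_M(1-3|n|^2)\,V=0 .
\end{equation}
We shall contradict this by showing that $|n|\ge1$ everywhere.

Give $\mathbb H^2$ curvature $-4$. The map $w:\tilde M\to\mathbb H^2$ is a Riemannian submersion for the complete positive definite metric $|x|^2+|y|^2$, and hence a fibre bundle \cite{He}. Its fibres are connected, because $\mathbb H^2$ is simply connected. So $x$ descends to a unit complex coframe on $\mathbb H^2$. The deck transformations induce a cocompact group of isometries of $\mathbb H^2$ which preserves this coframe. Its closure $\Gamma\subset PSL(2,\mathbb R)$ preserves the coframe too, and therefore acts freely.

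The group $\Gamma$ is not discrete, since a closed hyperbolic surface is not parallelizable. Its identity component contains no rotations, so it is a hyperbolic one-parameter group, a parabolic one-parameter group, or the stabilizer of a point at infinity. In the first case $\Gamma$ would preserve a geodesic and would not be cocompact. Hence $\Gamma$ contains a parabolic one-parameter group. Choose horocyclic coordinates $(t,\xi)$ in which this group translates $\xi$. Then, for a real function $\phi$,
\[
x=\tfrac12e^{i\phi(t)}\big(dt+ie^{-t}d\xi\big),
\]
and so
\[
dx=(i\phi'-1)\,dt\wedge x=(i\phi'-1)e^{i\phi}\,\bar x\wedge x .
\]
Thus $|n|^2=1+(\phi')^2\ge1$, in contradiction with \eqref{eq:integral}.
\end{proof}

\begin{remark}\rm
Compactness cannot be dropped in any of the three cases, because there are flat strictly almost K\"ahler structures \cite{DDG}. For a simple instance take $f(\xi,t)=\xi^2/(2t)+t^3/6$ on $t>0$, and set
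\[
g=2(dr_1\,d\xi+dr_2\,dt),\qquad \omega=dr_1\wedge df_t-dr_2\wedge df_\xi .
\]
The equation $f_{\xi\xi}f_{tt}-f_{\xi t}^2=1$ says that the endomorphism associated with $\omega$ has square $-\operatorname{Id}$. The form $\omega$ is closed and is not parallel.
\end{remark}

\section{Special metrics}

We close with the consequences of Theorem~\ref{th:main} for two classes of neutral metrics which contain local counterexamples.

\subsection*{Walker metrics}
The \emph{proper} almost Hermitian structures of \cite{DDG} are defined from Walker coordinates, by requiring that $J$ be the standard rotation in the two coordinate directions spanning the parallel null plane field. It is shown there that all of them are isotropic K\"ahler, and those which are strictly almost K\"ahler and Einstein are determined explicitly. By Theorem~\ref{th:main}(i), \emph{a compact almost K\"ahler Einstein four-manifold whose structure is locally a proper Walker structure is K\"ahler}. In particular none of the strict examples of \cite{DDG} is a local model for a compact manifold, whatever the transition maps.

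\subsection*{Half conformally flat metrics}
If $W^+=0$, then conditions (ii) and (iii) hold. Hence \emph{a compact almost K\"ahler Einstein four-manifold of signature $(2,2)$ with $W^+=0$ is K\"ahler}. Since $W^+=0$ and $\nabla J=0$ force $\tau=0$, it is also Ricci-flat. In particular, a compact almost K\"ahler four-manifold of signature $(2,2)$ and constant sectional curvature is flat and K\"ahler. The orientation matters here: our results do not decide the case $W^-=0$.

\end{document}
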